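\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newlist{multistmt}{enumerate}{1}
\setlist[multistmt]{label={\upshape(\arabic*)}, nosep}
\newlist{propertylist}{enumerate}{1}
\setlist[propertylist]{label={\upshape(\roman*)}, nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{restatemain}{Theorem \ref{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\HM}{\mathcal{HM}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
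\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\concat}{{}^{\smallfrown}}
\newcommand{\restrict}{{\upharpoonright}}
\DeclareMathOperator{\Bor}{Bor}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Haar meager ideals are classified by coarse geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a locally compact abelian Polish group, Darji's Haar meager sets are just the meager sets, so all uncountable groups of this kind carry the same ideal up to Borel isomorphism. We solve the isomorphism problem without local compactness. Two uncountable abelian Polish groups have isomorphic Haar meager ideals if and only if they have neighborhoods of zero that are coarsely equivalent, in the coarse structure given by the compact sets. It follows that uncountable products of sequences of countable abelian groups carry exactly five different ideals. It also follows that for nonzero separable Banach spaces $X$ and $Y$, the ideals of $X^\omega$ and $Y^\omega$ are isomorphic only if $X^\omega$ and $Y^\omega$ are linearly homeomorphic. In particular, there are continuum many non-isomorphic Haar meager ideals.
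\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Christensen \cite{Chr} extended the notion of Haar measure zero to abelian Polish groups that are not locally compact, and Darji \cite{Da} found the corresponding notion for Baire category. Both theories are surveyed in \cite{EN}.

\begin{definition}
A Borel subset $B$ of an abelian Polish group $G$ is \emph{Haar meager} if it has a \emph{witness function}: a continuous map $f$ from a nonempty compact metric space to $G$ under which all translates of $B$ have meager preimage. Subsets of such sets are also called Haar meager. We write $\HM(G)$ for the $\sigma$-ideal of Borel Haar meager sets.
\end{definition}

By \cite{Da}, Haar meager sets are meager, and the converse holds precisely in the locally compact groups. The meager ideal retains no information about the space: any two nonempty perfect Polish spaces admit a Borel bijection that preserves meagerness in both directions. We study the corresponding problem for Darji's ideal.

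\begin{question}\label{que:iso}
For which abelian Polish groups $G$ and $H$ is there a Borel bijection $G\to H$ carrying $\HM(G)$ onto $\HM(H)$?
\end{question}

To our knowledge, the only previously known obstruction is local compactness. If $G$ is not locally compact, then by a theorem of Solecki \cite{So} it has continuum many disjoint closed subsets, each containing a translate of every compact set. Hence $\HM(G)$ fails the countable chain condition. The usual cardinal invariants do not separate the standard non-locally compact examples, as the following result of \cite{EP} shows (the additivity was computed in \cite{DV}).

\begin{theorem}[Elekes--Po\'or, Dole\v zal--Vlas\'ak]
If $G$ is $\ZZ^\omega$ or a separable infinite-dimensional Banach space, then the Haar meager ideal of $G$ has additivity $\omega_1$ and cofinality $\mathfrak c$, while its covering number and uniformity are those of the meager ideal.
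\end{theorem}

On the other hand, the work on witnesses suggests that the ideal depends on the group in a finer way. A set is \emph{strongly Haar meager} if it has an injective witness function, and Darji asked whether this is automatic. The answer is different in two groups that look very similar; see \cite[Theorem 5.13]{BGJS} and \cite{ENPV}.

\begin{theorem}[Banakh--G\l\k{a}b--Jab\l o\'nska--Swaczyna, Elekes--Nagy--Po\'or--Vidny\'anszky]\label{oldthm}
All Haar meager subsets of $(\QQ/\ZZ)^\omega$ are strongly Haar meager, but some Haar meager subset of $\ZZ^\omega$ is not.
\end{theorem}

Here and below, countable groups are discrete. Theorem \ref{oldthm} concerns the witnesses and does not compare the ideals themselves. In this paper we answer Question \ref{que:iso} completely, in terms of the following notion.

\begin{definition}
A relation $R\subseteq G\times H$ is \emph{controlled} if for every compact $K\subseteq G$ the set
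\[\{y-y' : (x,y),(x',y')\in R,\ x-x'\in K\}\]
has compact closure. It is \emph{bicontrolled} if both $R$ and $R^{-1}$ are controlled. We apply these terms to functions by identifying them with their graphs. Sets $A\subseteq G$ and $B\subseteq H$ are \emph{coarsely equivalent} if they are the two projections of a bicontrolled relation.
\end{definition}

\begin{remark}
This is coarse equivalence for the group-compact coarse structure of Nicas and Rosenthal \cite{NR}. For countable groups it is the notion used in geometric group theory. For infinite-dimensional Banach spaces it is not the notion given by the norm.
\end{remark}

\begin{theorem}\label{mainthm}
For uncountable abelian Polish groups $G$ and $H$, the following are equivalent:
\begin{multistmt}
\item the Boolean algebras $\Bor(G)/\HM(G)$ and $\Bor(H)/\HM(H)$ are isomorphic,
\item there is a Borel bijection $G\to H$ carrying $\HM(G)$ onto $\HM(H)$,
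\item some neighborhood of zero in $G$ is coarsely equivalent to some neighborhood of zero in $H$.
\end{multistmt}
\end{theorem}

In this case we write $\HM(G)\cong\HM(H)$. No continuity or definability is required in (3). For instance, taking integer parts shows that $\HM(\mathbb R^\omega)\cong\HM(\ZZ^\omega)$. For products of countable groups, the class discussed at the end of \cite{ENPV}, we obtain a finite list. The two groups of Theorem \ref{oldthm} occupy different places in it.

\begin{theorem}\label{fivethm}
Let $G=\prod_{i\in\omega}G_i$ be uncountable, where each $G_i$ is a countable abelian group. Then $\HM(G)\cong\HM(H)$ for exactly one of the following groups $H$:
\[(\ZZ/2\ZZ)^\omega,\qquad (\QQ/\ZZ)^\omega,\qquad \ZZ^\omega,\qquad \QQ^\omega,\qquad \textstyle\big(\bigoplus_\omega\ZZ\big)^\omega.\]
\end{theorem}

For powers of Banach spaces, the ideal determines even the linear structure.

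\begin{theorem}\label{linearthm}
If $X$ and $Y$ are nonzero separable Banach spaces, then $\HM(X^\omega)\cong\HM(Y^\omega)$ if and only if $X^\omega$ and $Y^\omega$ are linearly homeomorphic. The ideals $\HM(\ell_p^\omega)$, $1\le p<\infty$, are pairwise non-isomorphic.
\end{theorem}

Passing to the power is essential here.

\begin{theorem}\label{lpthm}
The ideals $\HM(\ell_p)$, $1\le p<\infty$, are isomorphic to each other, but not to $\HM(c_0)$.
\end{theorem}

The proofs rest on a positive counterpart of the example of \cite{ENPV}. Although a compact subset cannot always serve as a witness, a subgroup with a finer Polish topology always can (Theorem \ref{witness}). In Section \ref{sec:rigid} we use these subgroups to extract a coarse equivalence from an isomorphism. Sections \ref{sec:coupling} and \ref{sec:absorb} prove the converse, and Section \ref{sec:appl} contains the three applications.

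\section{Preliminaries}

Throughout, $G$ and $H$ are abelian Polish groups with complete invariant metrics. On $G\times H$ we use the maximum metric. Banach spaces are real and carry the norm metric. We write $|x|$ for the distance of $x$ from zero and $\BB(\eps)$ for the open ball of radius $\eps$ around zero. A set is \emph{precompact} if its closure is compact, that is, if it is totally bounded. For sequences, $|s|$, $s\restrict n$ and $s\concat i$ denote length, restriction and concatenation, and $[s]$ is the set of infinite extensions of $s$.

We use the basic results of \cite{Ke} freely. Two $\sigma$-ideals $\I\subseteq\Bor(X)$ and $\J\subseteq\Bor(Y)$ on Polish spaces are \emph{isomorphic}, written $\I\cong\J$, if their quotient Boolean algebras are isomorphic.

\begin{fact}[{Sikorski, see \cite[Theorem 15.10]{Ke}}]\label{sikorski}
We have $\I\cong\J$ if and only if there are $N\in\I$, $N'\in\J$ and a Borel bijection $X\setminus N\to Y\setminus N'$ under which the two ideals correspond. If both ideals contain uncountable sets, then one can take $N=N'=\emptyset$.
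\end{fact}

For a continuous map $p:Z\to X$ and $B\subseteq Z$, let
\[\exists^*_pB=\{x\in X : B\cap p^{-1}(x)\text{ is nonmeager in }p^{-1}(x)\}.\]
We need the following form of the Kuratowski--Ulam theorem; see \cite[Theorem A.1]{MT} and \cite[Theorems 7.5 and 7.6]{Che}.

\begin{fact}\label{ku}
Let $p:Z\to X$ be a continuous open map between Polish spaces and let $B\subseteq Z$ be Borel. Then $\exists^*_pB$ is Borel, and it is meager in $X$ if and only if $B$ is meager in $Z$.
\end{fact}

\begin{lemma}\label{contr}
Let $R\subseteq G\times H$ be controlled.
\begin{multistmt}
\item The closure of $R$ is controlled, and so is $R+C$ for compact $C\subseteq G\times H$.
\item If $(x_i,y_i)\in R$ and $(x_i)$ converges, then $(y_i)$ has a convergent subsequence.
\item For every $\delta>0$ there are $\eps>0$ and a finite $F\subseteq H$ such that $y-y'\in F+\BB(\delta)$ whenever $(x,y),(x',y')\in R$ and $|x-x'|<\eps$.
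\end{multistmt}
\end{lemma}

\begin{proof}
Being controlled can be tested on sequences of pairs. Adding a null sequence, or more generally a precompact sequence, to a sequence does not affect its precompactness. This gives (1). In (2), the differences $y_i-y_0$ form a precompact set. If (3) fails, then we can recursively choose $(x_i,y_i),(x_i',y_i')\in R$ with $|x_i-x_i'|<2^{-i}$ such that the points $y_i-y_i'$ are $\delta$-separated. This is impossible, as $R$ is controlled.
\end{proof}

\section{Construction of the witness subgroups}

\begin{definition}
A continuous map from a Polish space to $G$ is \emph{locally precompact} if every point has a neighborhood with precompact image. A \emph{small subgroup} of $G$ is a subgroup $\Gamma$ with a Polish group topology for which the inclusion $\Gamma\to G$ is continuous and locally precompact. We write $\Gamma\le\Gamma'$ if $\Gamma\subseteq\Gamma'$ and this inclusion is continuous.

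Each coset of $\Gamma$ carries the translated topology of $\Gamma$. A set $B\subseteq G$ is \emph{$\Gamma$-meager} if $B\cap Y$ is meager in $Y$ for every coset $Y$ of $\Gamma$.
\end{definition}

For Banach spaces, the first part of the next lemma is classical. The norm in its proof imitates the interpolation construction of \cite{DFJP}.

\begin{lemma}\label{envelope}
\leavevmode
\begin{multistmt}
\item Given countably many compact subsets of $G$, there is a small subgroup $\Gamma$ which contains them and induces the original topology on each of them.
\item Given countably many locally precompact maps into $G$, there is a small subgroup $\Gamma$ such that all of them are continuous maps into $\Gamma$. In particular, any two small subgroups have a common upper bound.
\item If $Q$ is a countable dense subgroup of $G$, then in \textup{(1)} and \textup{(2)} we may require that $Q$ is a dense subgroup of $\Gamma$.
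\end{multistmt}
\end{lemma}

\begin{proof}
(1) We may assume that the given sets $K_1\subseteq K_2\subseteq\cdots$ are increasing, symmetric and contain zero. Write $mK$ for the $m$-fold sum $K+\dots+K$, with $0K=\{0\}$, and let
\[\rho_n(x)=\inf\Big\{\frac mn+n|x-k| : m\in\omega,\ k\in mK_n\Big\},\qquad \|x\|=|x|+\sup_{n\ge1}\rho_n(x).\]
Each $\rho_n$ is symmetric and subadditive, and it is continuous because $\rho_n(x)\le n|x|$. Hence $\|\cdot\|$ is lower semicontinuous on $G$. It defines an invariant metric on the group $\{x:\|x\|<\infty\}$. This metric is complete: a Cauchy sequence $(x_i)$ converges in $G$ to some $x$, and $\|x-x_i\|\le\liminf_j\|x_j-x_i\|$.

For $k,k'\in K_j$ and $n\ge j$ we have $\rho_n(k-k')\le2/n$. Therefore
\[\|k-k'\|\le(N+1)|k-k'|+2/N\qquad\text{for all }N\ge j.\]
So $\|\cdot\|$ is finite on $K_j$ and induces the original topology there. Let $\Gamma$ be the $\|\cdot\|$-closure of the group generated by $\bigcup_jK_j$. It is separable and complete. Its open unit ball is contained in $nK_n+\BB(1/n)$ for every $n$, so this ball is precompact in $G$.

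(2) Cover each domain by countably many open sets with precompact images, and apply (1) to the closures of these images.

(3) Every compact set is contained in the closure of a precompact subset of $Q$, namely a union of finer and finer finite approximations. Apply the construction to these closures together with the singletons of $Q$. The $\|\cdot\|$-closure of $Q$ then contains all the generating compact sets, so it equals $\Gamma$.
\end{proof}

\begin{theorem}\label{witness}
A Borel set $B\subseteq G$ is Haar meager if and only if it is $\Gamma$-meager for some small subgroup $\Gamma$. If $B$ is $\Gamma$-meager and $\Gamma\le\Gamma'$, then $B$ is $\Gamma'$-meager.
\end{theorem}

\begin{proof}
Let $W$ be a nonempty Polish space, let $\Gamma'$ be small, and suppose that $f:W\to\Gamma'$ is continuous and $f^{-1}(B+g)$ is meager for all $g\in G$. For each $x\in G$, the Kuratowski--Ulam theorem shows that
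\[\{(w,\gamma)\in W\times\Gamma' : x+f(w)+\gamma\in B\}\]
is meager. So its section at some $w$ is meager in $\Gamma'$. As $f(w)\in\Gamma'$, this says that $B$ is meager in $x+\Gamma'$. Thus $B$ is $\Gamma'$-meager. Applied to the inclusion $\Gamma\to\Gamma'$, this proves the second statement. Applied to a witness function, with $\Gamma'$ given by Lemma \ref{envelope}, it proves one direction of the first.

Conversely, let $B$ be $\Gamma$-meager. Take a nonempty open $W\subseteq\Gamma$ that is precompact in $G$, and an embedding $e:W\to[0,1]^\omega$ for the topology of $\Gamma$. The closure $K$ of $\{(e(w),w):w\in W\}$ in $[0,1]^\omega\times G$ is compact, and it contains this copy of $W$ as a dense $G_\delta$ set. The projection $K\to G$ is therefore a witness function for $B$.
\end{proof}

\section{Recovering the geometry from the ideal}\label{sec:rigid}

We first show that an isomorphism of Haar meager ideals also preserves ordinary meagerness. This will make it a homeomorphism on a dense $G_\delta$ set.

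\begin{lemma}\label{catpres}
Let $\Psi:H\to G$ be Borel. If the preimages of Haar meager sets are meager, then the preimages of meager sets are meager.
\end{lemma}

\begin{proof}
Let $N\subseteq G$ be closed and nowhere dense. Choose a dense $G_\delta$ set $D\subseteq H$ on which $\Psi$ is continuous, and a countable dense $D_0\subseteq D$. For each $y\in D_0$ choose a sequence $v^y_i\to0$ with $\Psi(y)+v^y_i\notin N$. By Lemma \ref{envelope}, all these sequences tend to zero in one small subgroup $\Gamma$.

Let $(W_n)$ be a neighborhood base at zero in $\Gamma$, and consider the closed sets $N_n=\{x\in G:x+W_n\subseteq N\}$. In each coset of $\Gamma$, the set $N\setminus\bigcup_nN_n$ is the boundary of a closed set. So it is Haar meager, and its preimage is meager. Each $D\cap\Psi^{-1}(N_n)$ is closed in $D$ and misses $D_0$, so it is nowhere dense. Hence $\Psi^{-1}(N)$ is meager.
\end{proof}

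The main construction of this section descends from Solecki's method of moving compact sets away from each other \cite{So}, which is also used in \cite[Section 3]{ENPV}. In addition, we have to leave holes at prescribed places between the translates. The following lemma carries out one step.

\begin{lemma}\label{apart}
Let $a_i,b_i\in G$ be such that $\{a_i-b_i:i\in\omega\}$ is not precompact. After possibly interchanging the two sequences, there is $\delta>0$ with the following property. For any nonempty finite sets $E_0,E_1,\ldots\subseteq G$ there are indices $i(k)$ such that the sets $a_{i(k)}+E_k$ have distance at least $4\delta$ from each other and from all the points $b_{i(l)}$, $l\in\omega$.
\end{lemma}

\begin{proof}
Pass to a subsequence and choose $\delta$ so that $(a_i-b_i)$ is $12\delta$-separated, and each of $(a_i)$ and $(b_i)$ is either convergent or $12\delta$-separated. They cannot both converge, so we may assume that $(a_i)$ is separated. A $12\delta$-separated sequence has only finitely many terms within $4\delta$ of a given compact set.

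Suppose that $i(l)$ has been chosen for $l<k$. For all large $i$, the set $a_i+E_k$ has distance at least $4\delta$ from $b_i$, and from $b_{i(l)}$ and $a_{i(l)}+E_l$ for $l<k$. It remains to keep later points $b_i$ away from earlier sets. If $(b_i)$ is separated, then for large $i$ the point $b_i$ has distance at least $4\delta$ from $a_{i(l)}+E_l$ for $l<k$. If $(b_i)$ converges, then for large $i$ the set $a_i+E_k$ has distance at least $4\delta$ from the whole sequence $(b_j)$. In either case, a sufficiently large $i(k)$ works.
\end{proof}

\begin{proposition}\label{holes}
Let $\Phi:D\to D'$ be a homeomorphism between dense $G_\delta$ subsets of $G$ and $H$ under which Haar meager sets have Haar meager preimages. Then every nonempty open $U_*\subseteq G$ has a nonempty open subset $U$ such that $\Phi^{-1}$ is controlled on $\Phi(U\cap D)$.
\end{proposition}

\begin{proof}
Suppose that $U_*$ has no such subset. We will construct a Haar meager set whose preimage is not Haar meager.

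\begin{claim}\label{wild}
There is a small subgroup $\Lambda$ of $H$ such that for every nonempty open $U\subseteq U_*$ and every neighborhood $W$ of zero in $\Lambda$, the set
\[\{a-b : a,b\in U\cap D,\ \Phi(a)-\Phi(b)\in W\}\]
is not precompact.
\end{claim}

\begin{proof}
Choose nonempty open sets $V_n\subseteq U_*$ with $\diam\Phi(V_n\cap D)\le2^{-n}$, such that every nonempty open subset of $U_*$ contains $V_n$ for infinitely many $n$. Let the compact set $L_n\subseteq H$ witness that $\Phi^{-1}$ is not controlled on $\Phi(V_n\cap D)$. We may assume that $|y|\le2^{-n}$ for $y\in L_n$. Then $\{0\}\cup\bigcup_nL_n$ is compact, and we let $\Lambda$ be given by Lemma \ref{envelope}(1) for this set. Every neighborhood of zero in $\Lambda$ contains $L_n$ for all large $n$, which proves the claim.
\end{proof}

Fix a decreasing base $(W_n)$ of symmetric neighborhoods of zero in $\Lambda$, and decreasing open sets $D_n$ with intersection $D$. Choose a nonempty open $U_\emptyset\subseteq G$ and $r>0$ with $U_\emptyset+\BB(r)\subseteq U_*$, and put $C_\emptyset=\BB(r)$. Let $Q$ be a countable dense subgroup of $G$, and let $(q_n)$ list every element of $Q\cap\BB(r)$ infinitely often. Let $\F$ be the countable family of finite subsets of $Q$ that contain zero.

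For $s\in\F^{<\omega}$ we will define a nonempty open set $U_s\subseteq G$, an open set $C_s\subseteq G$ containing zero, a number $\delta_s>0$ and, if $s\ne\emptyset$, an open set $O_s\subseteq H$. Informally, $C_s$ approximates a precompact set, $U_s$ approximates the translation applied to it, and $O_s$ is a hole. Put $P_s=U_s+C_s$. Let $q(s)=q_{|s|}$ if $q_{|s|}\in C_s$, and $q(s)=0$ otherwise. For $|s|=n$ and $t=s\concat F$ we require:
\begin{propertylist}
\item $C_t=C_s\cap(F+\BB(\delta_s))$, $\overline{U_t}\subseteq U_s$ and $\diam U_t\le2^{-n}$,
\item the sets $P_{s\concat F'}$, $F'\in\F$, are pairwise disjoint,
\item $\Phi^{-1}(O_t)\subseteq P_s\setminus\bigcup_{F'\in\F}P_{s\concat F'}$,
\item $U_t+q(s)\subseteq D_n$ and $\Phi\big((U_t+q(s))\cap D\big)\subseteq O_t+W_n$.
\end{propertylist}

Suppose that $U_s$ and $C_s$ are defined, and write $q=q(s)$. Then $U_s+q\subseteq P_s\subseteq U_*$. Apply Claim \ref{wild} to $U_s+q$ and $W_n$, and then Lemma \ref{apart} to the sets $F-q$, $F\in\F$. As $W_n$ is symmetric, we obtain $\delta_s>0$ and points $a_F,b_F\in(U_s+q)\cap D$ with $\Phi(a_F)-\Phi(b_F)\in W_n$, such that the sets $a_F-q+F$ have distance at least $4\delta_s$ from each other and from all the points $b_{F'}$.

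For $t=s\concat F$, use the continuity of $\Phi^{-1}$ to choose an open $O_t\ni\Phi(b_F)$ with
\[\Phi^{-1}(O_t)\subseteq(U_s+q)\cap(b_F+\BB(\delta_s)).\]
The set $O_t+W_n$ is open in $H$ and contains $\Phi(a_F)$. Define $C_t$ by (i). A sufficiently small open neighborhood $U_t\subseteq a_F-q+\BB(\delta_s)$ of $a_F-q$ satisfies (i) and (iv). Since $P_t\subseteq a_F-q+F+\BB(2\delta_s)$, properties (ii) and (iii) hold as well. This completes the recursion.

Now let
\[O=\bigcup_{t\neq\emptyset}O_t,\qquad B=(D'\setminus O)\cap\bigcap_n(O+W_n),\qquad A=\Phi^{-1}(B).\]
Both $A$ and $B$ are $G_\delta$. In each coset $Y$ of $\Lambda$, the set $B\cap Y$ lies in the boundary of the open set $O\cap Y$. So $B$ is Haar meager by Theorem \ref{witness}.

\begin{claim}
Every precompact set $S\subseteq Q\cap\BB(r)$ has a translate contained in $A$.
\end{claim}

\begin{proof}
Let $s_0=\emptyset$ and $s_{n+1}=s_n\concat F_n$, where $F_n\in\F$ satisfies $S\subseteq F_n+\BB(\delta_{s_n})$. Let $x$ be the unique point of $\bigcap_nU_{s_n}$. Then $S\subseteq C_{s_n}$ and $x+S\subseteq P_{s_n}$ for all $n$.

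Fix $q\in S$. We have $q=q(s_n)$ for infinitely many $n$, so (iv) gives $x+q\in D$ and $\Phi(x+q)\in\bigcap_n(O+W_n)$. It remains to check that $x+q\notin\Phi^{-1}(O_{s\concat F})$ for all $s$ and $F$. Let $n=|s|$. If $s=s_n$, this follows from (iii), because $x+q\in P_{s_{n+1}}$. If $s\ne s_n$, then $P_s\cap P_{s_n}=\emptyset$ by (i) and (ii), and it again follows from (iii).
\end{proof}

By assumption, $A$ is Haar meager. By Lemma \ref{envelope} and Theorem \ref{witness}, it is $\Gamma$-meager for some small subgroup $\Gamma$ in which $Q$ is dense. Let $W\subseteq\BB(r)$ be an open neighborhood of zero in $\Gamma$ that is precompact in $G$. There is $x$ with $x+(Q\cap W)\subseteq A$. But then $A\cap(x+W)$ is a dense $G_\delta$ subset of the open set $x+W\subseteq x+\Gamma$, a contradiction.
\end{proof}

\begin{corollary}\label{rigid}
Suppose that a Borel bijection $\Phi:G\to H$ carries $\HM(G)$ onto $\HM(H)$. Then the closure of every sufficiently small open neighborhood of zero in $H$ is coarsely equivalent to a neighborhood of zero in $G$.
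\end{corollary}

\begin{proof}
By Lemma \ref{catpres}, both $\Phi$ and $\Phi^{-1}$ preserve meagerness. Let $D_1\subseteq G$ and $D_2\subseteq H$ be dense $G_\delta$ sets on which $\Phi$ and $\Phi^{-1}$, respectively, are continuous. Then $\Phi$ is a homeomorphism between the dense $G_\delta$ sets $D=D_1\cap\Phi^{-1}(D_2)$ and $D'=\Phi(D_1)\cap D_2$.

Applying Proposition \ref{holes} first to $\Phi$ and then to $\Phi^{-1}$, we find a nonempty open $V_*\subseteq H$ such that $\Phi$ is bicontrolled on $\Phi^{-1}(V_*\cap D')$. Let $V\subseteq V_*$ be nonempty and open, and put $E=\Phi^{-1}(V\cap D')$. By Lemma \ref{contr}(1) and (2), the closure of the graph of $\Phi\restrict E$ is bicontrolled, and its projections are $\overline E$ and $\overline V$. The set $\overline E$ has nonempty interior, since $E$ is relatively open in the dense set $D$. Translating in both groups finishes the proof.
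\end{proof}

\section{Construction of the coupling}\label{sec:coupling}

A coarse equivalence need not respect category in any sense. We therefore replace it by a space that maps openly to both groups. The idea is modeled on Gromov's description of quasi-isometries by topological couplings \cite{Gr}.

\begin{definition}
A \emph{coupling} of $G$ and $H$ is a Polish space $Z$ with continuous open maps $p:Z\to G$ and $q:Z\to H$, for which there is a bicontrolled relation $R$ with the following property. Every point of $Z$ has a neighborhood that is mapped by $(p,q)$ into $R+C$ for some compact $C\subseteq G\times H$.
\end{definition}

\begin{proposition}\label{transfer}
If $(Z,p,q)$ is a coupling and $B\subseteq Z$ is Borel, then $\exists^*_pB\in\HM(G)$ if and only if $\exists^*_qB\in\HM(H)$.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove one implication. Suppose that $\exists^*_pB$ is $\Gamma$-meager, where $\Gamma$ is small. On the Polish space
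\[\{(z,\gamma,z')\in Z\times\Gamma\times Z : p(z')=p(z)+\gamma\}\]
the map $q(z')-q(z)$ is locally precompact. Indeed, locally $\gamma$ stays in a compact subset of $G$, while $(p,q)(z)$ and $(p,q)(z')$ stay in a single controlled relation $R+C$. By Lemma \ref{envelope}, this map is continuous into some small subgroup $\Lambda$ of $H$. We show that $\exists^*_qB$ is $\Lambda$-meager.

Fix a coset $Y$ of $\Lambda$. Let $Z_Y$ be the set $q^{-1}(Y)$, topologized as the closed subspace $\{(z,y):q(z)=y\}$ of $Z\times Y$. The map $q:Z_Y\to Y$ is continuous and open, and its fibers have the same topology as in $Z$. By Fact \ref{ku}, it is enough to prove that $B\cap Z_Y$ is meager in $Z_Y$. Consider the Polish space
\[W=\{(z,\gamma,z')\in Z_Y\times\Gamma\times Z : p(z')=p(z)+\gamma\}.\]
By the choice of $\Lambda$, the point $q(z')$ belongs to $Y$ and depends continuously on $(z,\gamma,z')\in W$ in the topology of $Y$. Therefore the involution
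\[(z,\gamma,z')\mapsto(z',-\gamma,z)\]
is a homeomorphism of $W$.

The projection $W\to Z_Y\times\Gamma$ is open because $p$ is open, and its fiber over $(z,\gamma)$ is $p^{-1}(p(z)+\gamma)$. The Borel set $\{(z,\gamma):p(z)+\gamma\in\exists^*_pB\}$ is meager in $Z_Y\times\Gamma$, since its section at each $z$ is meager. By Fact \ref{ku}, the set of triples in $W$ with $z'\in B$ is meager. Applying the involution, so is the set of triples with $z\in B$. Finally, the projection $W\to Z_Y$ is open, and it is onto because $(z,0,z)\in W$. Hence $B\cap Z_Y$ is meager in $Z_Y$.
\end{proof}

Taking for $Z$ small pieces of the graph of a homeomorphism, we obtain a class of nonlinear changes of variable that respect Haar meagerness.

\begin{corollary}
Let $\Phi$ be a homeomorphism between open subsets of $G$ and $H$ which is bicontrolled on a neighborhood of each point. Then $\Phi$ and $\Phi^{-1}$ preserve Haar meagerness. This holds in particular if $G=H$ and $\Phi-\id$ is locally precompact.
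\end{corollary}

\begin{proposition}\label{existence}
If a neighborhood of zero in $G$ is coarsely equivalent to a neighborhood of zero in $H$, then there is a coupling in which $p$ and $q$ are onto.
\end{proposition}

\begin{proof}
Let $p$ and $q$ denote the projections of $G\times H$. By Lemma \ref{contr}(1), there is a closed bicontrolled $R$ such that $p(R)$ and $q(R)$ have nonempty interior. We recursively choose compact sets $\{0\}=C_0\subseteq C_1\subseteq\cdots$ in $G\times H$, and let $R_j=R+C_j$. These relations are closed and bicontrolled. We require:
\begin{propertylist}
\item the interiors of the sets $p(R_j)$ cover $G$, and those of the sets $q(R_j)$ cover $H$,
\item if $z,z'\in R_j$ agree in one of the two coordinates, then $R_j+z-z'\subseteq R_{j+1}$.
\end{propertylist}
For (i), it suffices to make $\bigcup_jC_j$ dense. We can arrange (ii) because the differences $z-z'$ in question form a precompact set. By Lemma \ref{contr}(3), choose $0<\eps_j\le2^{-j}$ and finite sets $F_j\subseteq H$ such that
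\begin{equation}\label{modulus}
(x,y),(x',y')\in R_j\text{ and }|x-x'|<\eps_j\quad\Rightarrow\quad y-y'\in F_j+\BB(2^{-j}).
\end{equation}

Define
\[u(z)=\big(\dist(z,R_j)/\eps_j\big)_{j\in\omega},\qquad Z_0=\{z\in G\times H : u(z)\in c_0\}.\]
We topologize $Z_0$ as the graph of $u$. This graph is closed in $G\times H\times c_0$, so $Z_0$ is Polish. It contains $R_\infty=\bigcup_jR_j$. On each $R_j$ it induces the original topology, since there only the first $j$ coordinates of $u$ can be nonzero.

\begin{claim}\label{localbound}
Every point of $Z_0$ has a neighborhood contained in $R+C$ for some compact $C$.
\end{claim}

\begin{proof}
The point has a neighborhood $O$ for which there is $k$ such that $p(O)\subseteq p(R_k)$ and $\dist(z,R_j)<\eps_j$ for all $z\in O$ and $j\ge k$. Let $(x,y)\in O$, and choose $y'$ with $(x,y')\in R_k$. For $j\ge k$, compare $(x,y')$ with a point of $R_j$ within $\eps_j$ of $(x,y)$. By \eqref{modulus},
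\[y-y'\in\bigcap_{j\ge k}\big(F_j+\BB(2^{1-j})\big).\]
The set on the right has compact closure $L$, and $O\subseteq R_k+(\{0\}\times L)$.
\end{proof}

\begin{claim}\label{openproj}
If $O\subseteq Z_0$ is open, then $p(O\cap R_\infty)$ and $q(O\cap R_\infty)$ are open.
\end{claim}

\begin{proof}
We treat $p$; the argument for $q$ is the same. Let $(x,y)\in O\cap R_j$, where $j$ is so large that $x$ is interior to $p(R_j)$. It suffices to show that every sequence $x_i\to x$ has a term in $p(O\cap R_\infty)$. For large $i$, choose $y_i$ with $(x_i,y_i)\in R_j$. By Lemma \ref{contr}(2), we may assume that these points converge to some $(x,y')\in R_j$. By (ii), the points $(x_i,y_i+y-y')$ lie in $R_{j+1}$. They converge to $(x,y)$ in $R_{j+1}$, hence in $Z_0$, so they eventually belong to $O$.
\end{proof}

Fix a countable base of $Z_0$. Let $Z$ consist of those $z\in Z_0$ for which
\[z\in O\quad\Rightarrow\quad p(z)\in p(O\cap R_\infty)\text{ and }q(z)\in q(O\cap R_\infty)\]
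holds for every basic set $O$. By Claim \ref{openproj}, $Z$ is a $G_\delta$ subset of $Z_0$. It contains $R_\infty$, so $p$ and $q$ map it onto $G$ and $H$. For basic $O$ we have $p(O\cap Z)=p(O\cap R_\infty)$, and similarly for $q$, so both maps are open on $Z$. By Claim \ref{localbound}, $Z$ is a coupling.
\end{proof}

\section{Absorbing the fibers and proof of the main result}\label{sec:absorb}

It remains to show that passing from a group to a coupling does not change the ideal. For a $\sigma$-ideal $\I\subseteq\Bor(T)$ and a nonempty perfect Polish space $\Omega$, let
\[\I\otimes\M(\Omega)=\big\{S\in\Bor(T\times\Omega) : \{t: S_t\text{ is nonmeager}\}\in\I\big\}.\]
Any two such spaces $\Omega$ have homeomorphic dense $G_\delta$ subsets. Together with Fact \ref{sikorski}, this shows that the isomorphism type of the product depends only on that of $\I$. We denote it by $\I\otimes\M$. The Kuratowski--Ulam theorem gives
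\begin{equation}\label{idem}
(\I\otimes\M)\otimes\M\cong\I\otimes\M.
\end{equation}

\begin{lemma}\label{trivial}
Let $Z$ be Polish and let $p:Z\to G$ be continuous, open and onto. Regard $p$ also as a map on $Z'=Z\times\omega^\omega$. Then
\[\{B\in\Bor(Z') : \exists^*_pB\in\HM(G)\}\cong\HM(G)\otimes\M.\]
\end{lemma}

\begin{proof}
Fix a complete metric on $Z$ and a countable base that includes $Z$. A \emph{box} is a set $O\times[v]$, where $O$ is basic and $v\in\omega^{<\omega}$. Say that $O'\times[v']$ \emph{refines} $O\times[v]$ if $\overline{O'}\subseteq O$, $v\subsetneq v'$ and $\diam O'\le2^{-|v'|}$. Fix an enumeration of the boxes, and let $Z'_x$ be the fiber of $Z'$ over $x\in G$.

We define boxes $V^x_s$ for $s\in\omega^{<\omega}$, starting with $V^x_\emptyset=Z'$. Go through the boxes refining $V^x_s$ in order. Keep a box if its trace on $Z'_x$ is nonempty and disjoint from the boxes kept before. The traces of the kept boxes have dense union in $V^x_s\cap Z'_x$. There are infinitely many of them, because each fixes a new coordinate in $\omega^\omega$. List them in order as $V^x_{s\concat i}$, $i\in\omega$. All these choices are determined by conditions of the form $x\in p(V)$ with $V$ open, so $x\mapsto V^x_s$ is Borel.

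For $a\in\omega^\omega$, let $\theta(x,a)$ be the unique point of $\bigcap_nV^x_{a\restrict n}$. Then $\theta:G\times\omega^\omega\to Z'$ is a Borel injection, and $\theta(x,\cdot)$ is a homeomorphism onto a dense $G_\delta$ subset of $Z'_x$. So $x\in\exists^*_pB$ if and only if the section of $\theta^{-1}(B)$ at $x$ is nonmeager. Thus $B\mapsto\theta^{-1}(B)$ induces the required isomorphism.
\end{proof}

\begin{lemma}\label{absorb}
If $G$ is uncountable, then $\HM(G)\otimes\M\cong\HM(G)$.
\end{lemma}

\begin{proof}
By \eqref{idem}, it suffices to find a $\sigma$-ideal $\J$ with $\HM(G)\cong\J\otimes\M$. As $G$ is not discrete, Lemma \ref{envelope} gives a non-discrete small subgroup $\Gamma_0$. Choose nonzero elements $v_m\in\Gamma_0$ within $2^{-m}$ of zero in a complete invariant metric of $\Gamma_0$.

\begin{claim}
Let $A\subseteq G$ be Borel and $n\in\omega$. There are possibly empty Borel sets $E_i$ of diameter at most $2^{-n}$ and elements $w_i\in\{v_m:m\ge n\}$, for $i\in\omega$, such that all the sets $E_i$ and $E_i+w_i$ are pairwise disjoint subsets of $A$, and they cover $A$ up to a $\Gamma_0$-meager set.
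\end{claim}

\begin{proof}
Enumerate the pairs $(O_i,w_i)$, where $O_i$ belongs to a countable base of $G$, $\diam O_i\le2^{-n}$, $w_i\in\{v_m:m\ge n\}$ and $O_i\cap(O_i+w_i)=\emptyset$. Let $E_i$ be the set of $x\in O_i$ such that both $x$ and $x+w_i$ lie in $A\setminus\bigcup_{j<i}(E_j\cup(E_j+w_j))$. No two points of $A$ that remain uncovered differ by an element $v_m$ with $m\ge n$. By Pettis' theorem, applied in each coset of $\Gamma_0$, the uncovered set is $\Gamma_0$-meager.
\end{proof}

Start with $A_\emptyset=G$. For $t\in\omega^n$, apply the claim to $A_t$ and $n$ to obtain sets $A_{t\concat i}$ and elements $w_{t\concat i}$. For $t\in\omega^n$ and $s\in2^n$ let
\[A_{t,s}=A_t+\sum_{j<n}s_j\,w_{t\restrict(j+1)}.\]
Then $A_{t\concat i,s\concat e}\subseteq A_{t,s}$. For fixed $n$, these sets are pairwise disjoint and cover $G$ up to a $\Gamma_0$-meager set. Let $X$ be the Borel set of points that are covered for every $n$. Each $x\in X$ has a unique code
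\[c(x)=(\tau(x),\alpha(x))\in\omega^\omega\times2^\omega\quad\text{such that}\quad x\in\bigcap_nA_{\tau(x)\restrict n,\,\alpha(x)\restrict n}.\]
The map $c$ is Borel, and it is injective because the diameters tend to zero. For $x\in X$ and $b\in2^\omega$ let
\[\sigma_x(b)=x+\sum_{j\in\omega}\big(b_j-\alpha(x)_j\big)\,w_{\tau(x)\restrict(j+1)}.\]
The series converges uniformly in $\Gamma_0$, so $\sigma_x:2^\omega\to x+\Gamma_0$ is continuous. If $b$ differs from $\alpha(x)$ in finitely many places, then the definition of the sets $A_{t,s}$ shows that $\sigma_x(b)\in X$ and
\begin{equation}\label{code}
c(\sigma_x(b))=(\tau(x),b).
\end{equation}

\begin{claim}
Let $S\subseteq\omega^\omega\times2^\omega$ be Borel, and let $Y$ be a coset of a small subgroup $\Gamma\ge\Gamma_0$. Then $c^{-1}(S)$ is meager in $Y$ if and only if $\{x\in X:S_{\tau(x)}\text{ is nonmeager}\}$ is meager in $Y$.
\end{claim}

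\begin{proof}
The set $X$ is comeager in $Y$ by Theorem \ref{witness}. Choose a dense $G_\delta$ subset $Y'\subseteq X\cap Y$ of $Y$ on which both $c$ and the characteristic function of $c^{-1}(S)$ are continuous. Intersecting countably many translates, we may assume that $Y'+v_m=Y'$ for all $m$.

For $x\in Y'$, the $G_\delta$ set $\Omega_x=\sigma_x^{-1}(Y')$ contains all finite modifications of $\alpha(x)$, so it is dense in $2^\omega$. By continuity, \eqref{code} holds for every $b\in\Omega_x$. Hence
\[S_{\tau(x)}\cap\Omega_x=\sigma_x^{-1}\big(c^{-1}(S)\cap Y'\big),\]
and this set is relatively open in $\Omega_x$.

If $c^{-1}(S)$ is meager in $Y$, then its trace on $Y'$, being relatively open, is empty. So $S_{\tau(x)}$ is meager for all $x\in Y'$. Conversely, if $x\in c^{-1}(S)\cap Y'$, then the displayed set contains $\alpha(x)$, so $S_{\tau(x)}$ is nonmeager. This proves both implications.
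\end{proof}

Let $\J=\{T\in\Bor(\omega^\omega):\tau^{-1}(T)\in\HM(G)\}$. By the claim and Theorem \ref{witness}, $c^{-1}(S)\in\HM(G)$ if and only if $S\in\J\otimes\M(2^\omega)$. Since $c$ is a Borel injection and $G\setminus X$ is Haar meager, the map $S\mapsto c^{-1}(S)$ induces an isomorphism of the quotient algebras.
\end{proof}

We can now assemble the proof.

\begin{restatemain}
For uncountable abelian Polish groups $G$ and $H$, the following are equivalent:
\begin{multistmt}
\item the Boolean algebras $\Bor(G)/\HM(G)$ and $\Bor(H)/\HM(H)$ are isomorphic,
\item there is a Borel bijection $G\to H$ carrying $\HM(G)$ onto $\HM(H)$,
\item some neighborhood of zero in $G$ is coarsely equivalent to some neighborhood of zero in $H$.
\end{multistmt}
\end{restatemain}

\begin{proof}
Each of the two ideals contains an uncountable set, for example a Cantor set that is nowhere dense in a small subgroup. So (1) and (2) are equivalent by Fact \ref{sikorski}. Corollary \ref{rigid} shows that (2) implies (3).

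Assume (3), and let $(Z,p,q)$ be given by Proposition \ref{existence}. Then $Z'=Z\times\omega^\omega$ is also a coupling. By Proposition \ref{transfer},
\[\{B\in\Bor(Z'):\exists^*_pB\in\HM(G)\}=\{B\in\Bor(Z'):\exists^*_qB\in\HM(H)\}.\]
By Lemmas \ref{trivial} and \ref{absorb}, the left side is isomorphic to $\HM(G)$ and the right side to $\HM(H)$. This proves (1).
\end{proof}

\section{Applying the classification}\label{sec:appl}

A neighborhood of zero in an infinite power contains whole factors, so it reflects their large scale geometry.

\begin{lemma}\label{retract}
Let $G_0$ and $H_0$ be nonzero, and either both countable abelian groups or both separable Banach spaces. If $\HM(G_0^\omega)\cong\HM(H_0^\omega)$, then there are $k\ge1$ and controlled maps $f:G_0\to H_0^k$ and $g:H_0^k\to G_0$ such that the range of $g\circ f-\id$ is finite in the first case and bounded in the second.
\end{lemma}

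\begin{proof}
By Corollary \ref{rigid}, some neighborhood $U$ of zero in $G_0^\omega$ is coarsely equivalent to a set $V=V_0^m\times H_0^{\omega\setminus m}$. Here $V_0=\{0\}$ in the first case, and $V_0$ is a closed ball around zero in the second. Identify $G_0$ with a factor of $G_0^\omega$ contained in $U$. Selecting from the bicontrolled relation in both directions, and projecting to this factor, we get controlled maps $\varphi:G_0\to V$ and $\psi:V\to G_0$ such that $\psi\circ\varphi-\id$ has precompact range.

By Lemma \ref{contr}(3), there is $\eps>0$ such that the differences $\psi(y)-\psi(y')$ with $|y-y'|<\eps$ form a finite, respectively bounded, set. Let $\pi:V\to V$ keep the coordinates $m,\dots,m+k-1$ and replace the others by zero. If $k$ is large, then every $y\in V$ can be joined to $\pi(y)$ in $V$ by a fixed number of steps of length less than $\eps$. Indeed, one step deletes the tail, and the rest follow a line segment if $V_0$ is a ball. So $\psi-\psi\circ\pi$ has finite, respectively bounded, range. Identify $\pi(V)$ with $H_0^k$, and take $f=\pi\circ\varphi$ and $g=\psi\restrict\pi(V)$.
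\end{proof}

\begin{proof}[Proof of Theorem \ref{fivethm}]
By \cite[Theorem 1]{BHZ}, two countable abelian groups are coarsely equivalent if they have the same torsion-free rank and either both or neither of them is finitely generated. A countable product of bicontrolled relations is bicontrolled, and discarding finitely many factors amounts to passing to an open subgroup.

If infinitely many $G_i$ have infinite rank, we group the factors into finite blocks of infinite rank. This shows that $G$ is coarsely equivalent to $(\bigoplus_\omega\ZZ)^\omega$. Otherwise, after discarding finitely many factors, each $G_i$ is coarsely equivalent to $\ZZ^{r_i}\times(\QQ/\ZZ)^{e_i}$ with $r_i\in\omega$ and $e_i\in\{0,1\}$. Discarding finitely many more, we may assume that each of the sequences $(r_i)$ and $(e_i)$ is either identically zero or nonzero infinitely often. The product is then coarsely equivalent to a point, $(\QQ/\ZZ)^\omega$, $\ZZ^\omega$ or $(\ZZ\times\QQ/\ZZ)^\omega$. A point is coarsely equivalent to $(\ZZ/2\ZZ)^\omega$, and the last group to $\QQ^\omega$. By Theorem \ref{mainthm}, $\HM(G)$ appears in the list.

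To separate the five groups, let $G_0$, $H_0$, $f$ and $g$ be as in the countable case of Lemma \ref{retract}. If $H_0$ is finitely generated, then the increments of $g$ along the generators of $H_0^k$ form a finite set. So the range of $g$ lies in a finitely generated subgroup, and $G_0$ is finitely generated too. Next suppose that $H_0$ has finite rank $d$ and that $G_0$ contains $\ZZ^r$. The fibers of $f$ have bounded size, and its increments along the generators of $\ZZ^r$ form a finite subset of a group of rank $kd$. Counting the images of the points of $\{1,\dots,n\}^r$ gives $n^r=O(n^{kd})$, so $r\le kd$. Thus being finitely generated, having rank zero and having finite rank all pass from $H_0$ to $G_0$, and by symmetry also from $G_0$ to $H_0$. These three properties distinguish $\ZZ/2\ZZ$, $\QQ/\ZZ$, $\ZZ$, $\QQ$ and $\bigoplus_\omega\ZZ$.
\end{proof}

The next proof combines differentiation, as in Heinrich and Mankiewicz \cite{HeMa}, with the averaging method of Lindenstrauss (see \cite[Chapter 7]{BL}). Compactness of the increments replaces the usual assumptions on the spaces, such as reflexivity.

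\begin{lemma}\label{linearize}
Let $X$ and $E$ be separable Banach spaces, and let $f:X\to E$ and $g:E\to X$ be controlled maps such that $g\circ f-\id$ is bounded. Then $X$ is isomorphic to a complemented subspace of $E$.
\end{lemma}

\begin{proof}
By Lemma \ref{contr}(3) and subdivision of segments, there is $C$ such that $\|f(x)-f(x')\|\le C(1+\|x-x'\|)$, and similarly for $g$. For $v\in X$, let $K_v$ be the closed convex hull of $\{f(x+v)-f(x):x\in X\}$. It is compact. Define $L_w\subseteq X$ for $w\in E$ in the same way from $g$. Fix a nonprincipal ultrafilter $\U$ on the positive integers.

Since $(f(nx)-f(0))/n\in K_x$, the limit $f_1(x)=\lim_\U f(nx)/n$ exists. So does $g_1(y)=\lim_\U g(ny)/n$. Both maps are $C$-Lipschitz. For $t>0$, the difference $f(nx+ntv)-f(nx)$ is a sum of $\lfloor nt\rfloor$ elements of $K_v$ and a term bounded independently of $n$. Arguing likewise for $g$, we get
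\begin{equation}\label{quot}
\frac{f_1(x+tv)-f_1(x)}t\in K_v,\qquad\frac{g_1(y+tw)-g_1(y)}t\in L_w.
\end{equation}
Moreover $g_1\circ f_1=\id$, because $g(f(nx))/n\to x$ and
\[\|g(f(nx))-g(nf_1(x))\|/n\le C/n+C\|f(nx)/n-f_1(x)\|.\]

Let $j:E\to\ell_2$ be a bounded linear injection. A Lipschitz map from a separable Banach space to $\ell_2$ has a point of G\^ateaux differentiability \cite[Theorem 6.42]{BL}. Let $x_0$ be such a point for $j\circ f_1$. As $j$ is a homeomorphism on each $K_v$, it follows from \eqref{quot} that
\[Tv=\lim_{n\to\infty}n\big(f_1(x_0+v/n)-f_1(x_0)\big)\]
exists in $E$. The map $T$ is linear because $j\circ T$ is, and $\|T\|\le C$. Again by \eqref{quot}, we can define
\[g_2(y)=\lim_\U n\big(g_1(f_1(x_0)+y/n)-x_0\big).\]
This map is $C$-Lipschitz and satisfies $g_2(y+w)-g_2(y)\in L_w$. As $g_1$ is a Lipschitz left inverse of $f_1$, we also have $g_2\circ T=\id$.

The abelian groups $X$ and $E$ have invariant means. By uniform approximation with finitely valued functions, these extend to $X$-valued functions with precompact range, and the mean lies in the closed convex hull of the range. Writing $M$ for these means, let
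\[g_3(y)=M_{x\in X}\big[g_2(y+Tx)-x\big],\qquad Sw=M_{y\in E}\big[g_3(y+w)-g_3(y)\big].\]
The two averaged functions take values in $L_y$ and $L_w$, respectively. Invariance of the first mean gives $g_3(y+Tv)=g_3(y)+v$, so $S\circ T=\id$. Invariance of the second shows that $S$ is additive. Since $\|Sw\|\le C\|w\|$, the map $S$ is a bounded linear left inverse of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linearthm}]
A linear homeomorphism clearly preserves Haar meagerness. Conversely, suppose that $\HM(X^\omega)\cong\HM(Y^\omega)$. By Lemmas \ref{retract} and \ref{linearize}, $X$ is isomorphic to a complemented subspace of some $Y^k$. We finish by Pe\l czy\'nski's decomposition argument, writing $\simeq$ for linear homeomorphism. Taking countable powers gives $Y^\omega\simeq X^\omega\times V$ for some space $V$. Hence
\[Y^\omega\simeq X^\omega\times X^\omega\times V\simeq X^\omega\times Y^\omega.\]
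By symmetry $X^\omega\simeq X^\omega\times Y^\omega$ as well. Finally, if $X=\ell_p$ and $Y=\ell_q$, then $\ell_p$ embeds into a finite power of $\ell_q$, and hence into $\ell_q$. It is classical that this forces $p=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lpthm}]
Let $T_n$ replace the first $n$ coordinates of a sequence by zero. A bounded subset of $\ell_p$ or $c_0$ is precompact if and only if $T_n\to0$ uniformly on it. The Mazur map $(x_i)\mapsto(\operatorname{sign}(x_i)|x_i|^{p/q})$ is a uniform homeomorphism between the unit balls of $\ell_p$ and $\ell_q$ (see \cite[Section 9.1]{BL}), and it commutes with every $T_n$. It is therefore bicontrolled, and Theorem \ref{mainthm} gives the first statement.

Suppose that $\HM(c_0)\cong\HM(\ell_2)$. By Corollary \ref{rigid}, there are closed balls $U\subseteq c_0$ and $V\subseteq\ell_2$ around zero, and controlled maps $\varphi:U\to V$ and $\psi:V\to c_0$, such that $\psi\circ\varphi-\id$ has precompact range. Let $S$ be the right shift on $c_0$, let $\U$ be a nonprincipal ultrafilter, and put
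\[d(x,x')=\lim_{n\to\U}\lim_{j\to\U}\|T_n\varphi(S^jx)-T_n\varphi(S^jx')\|\qquad(x,x'\in U).\]
This pseudometric is induced by a map from $U$ to an iterated ultrapower of $\ell_2$, which is a Hilbert space. By Lemma \ref{contr}(3) for $\varphi$, this map is uniformly continuous.

Given $\delta>0$, let $\eps$ and $F$ be provided by Lemma \ref{contr}(3) for $\psi$, and suppose that $d(x,x')<\eps$. Then there is $n$ such that for infinitely many $j$,
\[\psi(T_n\varphi(S^jx))-\psi(T_n\varphi(S^jx'))\in F+\BB(\delta).\]
The map $T_n-\id$ has precompact range on $V$, so $\psi\circ T_n\circ\varphi-\id$ has precompact range on $U$. Hence, for infinitely many $j$, the vector $S^j(x-x')$ lies within $\delta$ of a fixed compact set. This implies $\|x-x'\|\le\delta$. We have obtained a uniform embedding of the ball of $c_0$ into a Hilbert space. But this ball does not embed uniformly into any reflexive space \cite{Ka}.
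\end{proof}

\section{Open questions}

Theorem \ref{mainthm} turns the isomorphism problem for Banach spaces into a geometric one. Theorem \ref{lpthm} exhibits only two classes of infinite-dimensional spaces.

\begin{question}
How many non-isomorphic Haar meager ideals do separable Banach spaces carry? Is $\HM(L_p[0,1])\cong\HM(\ell_2)$ for all $1\le p<\infty$?
\end{question}

Recall that a Borel set is \emph{Haar null} if some Borel probability measure, which may be taken to have compact support, vanishes on all of its translates. The analogue of Theorem \ref{mainthm} for these sets is false.

\begin{example}
Let $A=\bigoplus_\omega\ZZ/2\ZZ$. The Haar null ideals of $\ZZ^\omega$ and $A^\omega$ are isomorphic, but their Haar meager ideals are not.
\end{example}

\begin{proof}
The second statement follows from Theorems \ref{mainthm} and \ref{fivethm}, as $A$ is coarsely equivalent to $\QQ/\ZZ$. For the first, identify $A$ with $\ZZ$ by expansion in base $-2$. The cosets of the subgroup $A_k$ supported on the first $k$ digits become intervals of length $2^k$. Give every box (product of finite intervals) the product of the uniform measures. If the $n$th side of a box has length $2^{k_n+n}$, and for every $n$ we add at most $2^{k_n}$ points at each end of it, then the original box has positive measure in the enlarged one.

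Suppose that $B$ is Haar null in $\ZZ^\omega$, with a witness measure supported in $\prod_n[-2^{k_n},2^{k_n}]$. Consider any box with sides $2^{k_n+n}$, and enlarge it by exactly $2^{k_n}$ points at each end. The convolution of the witness with the measure of the enlarged box vanishes on $B$, and it dominates a positive multiple of the measure of the original box. In particular, $B$ is null in every coset of $\prod_nA_{k_n+n}$, so it is Haar null in $A^\omega$.

Conversely, suppose that $B$ is Haar null in $A^\omega$, with a witness supported in a compact subgroup $\prod_nA_{k_n}$. By convolution, $B$ is null in every coset of this subgroup. Every box with sides $2^{k_n+n}$ has an enlargement as above that is a union of such cosets. So $B$ is null in all these boxes, and it is Haar null in $\ZZ^\omega$.
\end{proof}

\begin{question}
Which geometric relation between abelian Polish groups corresponds to isomorphism of their Haar null ideals? In particular, are the Haar null ideals of $\ell_1$ and $\ell_2$ isomorphic?
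\end{question}

In non-abelian groups, Haar meagerness is defined using translations from both sides (see \cite{EN}), and our arguments do not apply directly.

\begin{question}
Is there a version of Theorem \ref{mainthm} for all Polish groups?
\end{question}

\end{document}
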